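# Tails and smile wings of the rough Heston model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moments of the rough Heston model explode because solutions of a fractional Riccati equation blow up. We prove that this blow-up is self-similar and that the blow-up time depends analytically on the coefficients. From this we obtain asymptotic equivalents for both tails of the log-price density, for every Hurst index $H\in(0,1/2)$. This establishes the shape predicted by Gerhold, Gerstenecker and Pinter and identifies its constants. Both wings of the implied volatility follow, with an error $o(|x|^{-1/2})$ in the log-strike $x$.

## 1. Introduction

The Fourier–Laplace transform of an affine stochastic volatility model does more than price options. Its singularities determine the tails of the model, and hence the way the model extrapolates the smile beyond quoted strikes.

Consider first the classical Heston model, with variance $dV=(\theta-\lambda V)\,dt+\nu\sqrt V\,dW$. The density $f_T$ of the log-price at time $T$ satisfies
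$$f_T(x)\sim A\,x^{-3/4+\theta/\nu^2}\exp\big(-u_+x+B\sqrt x\big),\qquad x\to\infty, \tag{1}$$
where $u_+$ is the upper critical moment. This is due to Gulisashvili and Stein [12] for zero correlation, and to Friz, Gerhold, Gulisashvili and Sturm [7] for nonpositive correlation. The analysis rests on a Riccati equation that can be solved explicitly.

The rough Heston model of El Euch and Rosenbaum [4] is the best known affine Volterra process [2]. With $\alpha=H+1/2$, $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\bar\rho=\sqrt{1-\rho^2}$, its variance and log-price are
$$\begin{aligned}
V_t&=V_0+\int_0^tK(t-s)\Big[(\theta(s)-\lambda V_s)\,ds+\nu\sqrt{V_s}\,dW_s\Big],\\
X_t&=-\frac12\int_0^tV_s\,ds+\int_0^t\sqrt{V_s}\,\big(\rho\,dW_s+\bar\rho\,dW^\perp_s\big).
\end{aligned}\tag{2}$$
The transform of $X_T$ is expressed through the Riccati–Volterra equation
$$\psi=K*F(u,\psi),\qquad F(u,z)=\tfrac12(u^2-u)+(\rho\nu u-\lambda)z+\tfrac12\nu^2z^2, \tag{3}$$
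for which no closed-form solution is known.

Gerhold, Gerstenecker and Pinter [9] identified the moment explosion time with the blow-up time of (3), and Keller-Ressel and Majid [13] compared it with its classical counterpart. By Lee's formula [14], the critical moments give the upper limit of the slope of each wing. In [9] an analogue of (1), with $\sqrt x$ replaced by $x^{1-1/(2\alpha)}$, is predicted on heuristic grounds and left open. The obstacle is that the blow-up asymptotics of Roberts and Olmstead [17] are formal, and that they are needed uniformly in $u$. We know of no later proof. The goal of this paper is to settle the problem.

Our main result, Theorem 9, states that for $H\in(0,1/2)$, $|\rho|<1$ and $V_0>0$,
$$f_T(\pm x)\sim A_\pm\,x^{-\frac12-\frac1{4\alpha}}\exp\Big(-|u_\pm|x+B_\pm x^{1-\frac1{2\alpha}}\Big),\qquad x\to\infty. \tag{4}$$
Here $u_\pm$ are the critical moments, and $A_\pm,B_\pm>0$ are given in terms of (3).

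Section 2 contains the setting and a bound for the complex transform. The idea behind this bound comes from Bondi, Livieri and Pulido [3], who dominate a complex exponential-affine functional by a real one, built from the real part of the Riccati–Volterra equation. They use the domination to prove a martingale property. We use it to control a Fourier integral away from its saddle point, and as a result only real solutions of (3) have to be studied.

Section 3 is deterministic. Theorem 3 proves the self-similar blow-up rate for Abel equations with nonlinearities of power growth. Theorem 5 refines it in the quadratic case and gives analytic dependence on the coefficients. In Section 4 we expand the cumulant generating function at $u_\pm$ up to $o(1)$. Section 5 proves (4) and the smile expansion. Appendices A and B contain the proofs of two auxiliary lemmas.

**Notation.** We write $(g*h)(t)=\int_0^tg(t-s)h(s)\,ds$, and $\hat g$ for the Laplace transform of $g$. The resolvent of the first kind of $K$ is $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*L=1$. We set
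$$\gamma=2\alpha-1,\qquad c_\alpha=\Gamma(2\alpha)/\Gamma(\alpha).$$
Positive constants $c,C$ may change from line to line. We write $g\asymp h$ if $ch\le g\le Ch$.

## 2. Preliminaries

We fix $T>0$. Whenever the model (2) is considered, we assume the following.

**Condition 1.** We have $\alpha\in(1/2,1)$, $V_0>0$, $\nu>0$, $\lambda\ge0$ and $|\rho|<1$. The function $\theta:\mathbb R_+\to\mathbb R_+$ is measurable and locally bounded.

Introduce the linear functional
$$\mathcal I(\psi)=V_0(L*\psi)(T)+(\theta*\psi)(T).$$
If $\psi=K*G$, then $\mathcal I(\psi)=(G*g_0)(T)$, where $g_0=V_0+K*\theta$.

By [1, Theorems 2.1 and 2.3, Example 2.2], the system (2) has a continuous weak solution with $V\ge0$. The moments of $V$ are locally bounded in time, the solution is unique in law, and
$$\mathbb E\big[e^{uX_T}\big]=\exp\mathcal I\big(\psi(\cdot,u)\big),\qquad u\in[0,1], \tag{5}$$
where $\psi(\cdot,u)$ is the unique locally square-integrable solution of (3). By uniqueness in law, we may take $W^\perp$ independent of $(V,W)$.

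Let $\alpha\in(0,1)$ and let $P:\mathbb R\to\mathbb R$ be locally Lipschitz. The equation
$$\phi=K*P(\phi) \tag{6}$$
has a unique noncontinuable continuous solution, defined on an interval $[0,T^*)$. This solution is unbounded if $T^*<\infty$; see [11, Chapter 12]. Its elementary properties are collected in the next lemma, which is proved in Appendix A.

**Lemma 1.**

1. *If $P(0)\ge0$, then $\phi$ is nonnegative and nondecreasing.*
2. *If $P(z_0)=0$ for some $z_0$ with $z_0P(0)\ge0$, then $T^*=\infty$.*
3. *If $P_1(0)\ge0$ and $P_1\le P_2$ on $\mathbb R_+$, then the corresponding existence times satisfy $T_2^*\le T_1^*$.*
4. *Let $P$ be a quadratic polynomial and let $t_0<T^*$. For all nearby coefficients the existence time exceeds $t_0$, and the solution depends analytically on the coefficients as an element of $C[0,t_0]$.*

We now bound the complex transform by real supersolutions.

**Proposition 2.** *Let $u,y\in\mathbb R$, $G\in C[0,T]$ and $\bar\psi=K*G$. Suppose that*
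$$G\ge F(u,\bar\psi)-\tfrac12\bar\rho^2y^2\quad\text{on }[0,T]. \tag{7}$$
*If $y=0$, or if $\mathbb E[e^{uX_T}]<\infty$, then $\big|\mathbb E[e^{(u+iy)X_T}]\big|\le\exp\mathcal I(\bar\psi)$.*

*Proof.* The stochastic Fubini theorem gives
$$\int_0^TG(T-s)V_s\,ds=\mathcal I(\bar\psi)+\int_0^T\bar\psi(T-s)\big(-\lambda V_s\,ds+\nu\sqrt{V_s}\,dW_s\big).$$
Hence the stochastic exponential of $\int\sqrt{V_s}\,\big[(\rho u+\nu\bar\psi(T-s))\,dW_s+\bar\rho u\,dW_s^\perp\big]$ has terminal value
$$\exp\Big(uX_T-\mathcal I(\bar\psi)+\int_0^T\big(G-F(u,\bar\psi)\big)(T-s)\,V_s\,ds\Big).$$
It is a supermartingale and $V\ge0$, so (7) yields
$$\mathbb E\Big[\exp\Big(uX_T-\tfrac12\bar\rho^2y^2\int_0^TV_s\,ds\Big)\Big]\le\exp\mathcal I(\bar\psi).$$
Given $(V,W)$, the variable $X_T$ is Gaussian with variance $\bar\rho^2\int_0^TV_s\,ds$. The left side therefore dominates $|\mathbb E[e^{(u+iy)X_T}]|$. ∎

**Remark 1.** For complex $z$ one has $\Re F(u+iy,z)\le F(u,\Re z)-\frac12\bar\rho^2y^2$. Thus (7) is the real-part comparison of [3, Section 5 and Appendix B], with the negative term created by the imaginary part retained. In the presence of jumps, [3] turns the comparison into a bound through a formula that is affine in the past trajectory. Here conditioning is enough.

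## 3. Towards the blow-up profile

In this section $\alpha\in(0,1)$ is arbitrary. For $\beta>0$ define
$$k_\beta(r)=\frac{e^{-\beta r}(1-e^{-r})^{\alpha-1}}{\Gamma(\alpha)}=\sum_{n\ge0}e_n\,e^{-(\beta+n)r},\qquad r>0. \tag{8}$$
By the binomial series, the coefficients $e_n$ are positive and do not depend on $\beta$. The beta integral gives
$$\hat k_\beta(\zeta)=\frac{\Gamma(\beta+\zeta)}{\Gamma(\alpha+\beta+\zeta)},\qquad\Re\zeta\ge0.$$
Given $T^*<\infty$, use the logarithmic time $r$ defined by $T^*-t=T^*e^{-r}$, and relate $t'$ to $r'$ in the same way. For $h\in C[0,T^*)$, a change of variables shows that
$$(T^*-t)^\beta(K*h)(t)=\int_0^rk_\beta(r-r')\,(T^*-t')^{\alpha+\beta}h(t')\,dr'. \tag{9}$$

**Theorem 3.** *Let $P$ be locally Lipschitz and positive on $\mathbb R_+$, with $P(z)\sim z^m$ as $z\to\infty$ for some $m>1$. Put $\omega=\alpha/(m-1)$. Then the solution of (6) has $T^*<\infty$, and*
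$$\lim_{t\uparrow T^*}(T^*-t)^\omega\phi(t)=v_*:=\Big(\frac{\Gamma(\alpha+\omega)}{\Gamma(\omega)}\Big)^{1/(m-1)}.$$

*Proof. Step 1: the order of growth.* By Lemma 1, $\phi$ is nondecreasing. It is unbounded even if $T^*=\infty$, since $\phi(t)\ge ct^\alpha$.

Let $t_n$ be the first time at which $\phi=2^n$. Split the integral defining $\phi(t_{n+1})$ at $t_n$. Since $K$ is decreasing, the part over $[0,t_n]$ lies between $0$ and $\phi(t_n)=2^n$. Therefore
$$2^n\le\int_{t_n}^{t_{n+1}}K(t_{n+1}-s)P(\phi(s))\,ds\le2^{n+1}.$$
On $[t_n,t_{n+1}]$ we have $P(\phi)\asymp2^{nm}$, so $t_{n+1}-t_n\asymp2^{-n/\omega}$. It follows that $T^*<\infty$ and that $\phi(t)\asymp(T^*-t)^{-\omega}$ near $T^*$.

*Step 2: limit points.* Set $v(r)=(T^*-t)^\omega\phi(t)$. Since $\alpha+\omega=m\omega$, formula (9) gives $v=k_\omega*G$, where $G$ is bounded and $G(r)-v(r)^m\to0$ as $r\to\infty$. In particular, $v$ is uniformly continuous.

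Every sequence $r_j\to\infty$ thus has a subsequence along which $v(r_j+\cdot)$ converges locally uniformly. The limit $\bar v$ satisfies
$$\bar v(r)=\int_0^\infty k_\omega(s)\,\bar v(r-s)^m\,ds,\qquad0<c_1\le\bar v(r)\le c_2,\qquad r\in\mathbb R. \tag{10}$$
It remains to prove that (10) forces $\bar v\equiv v_*$.

*Step 3: regularity.* Choose $\eta>0$ with $mc_2^{m-1}\int_0^\eta k_\omega\le1/2$. The function $k_\omega1_{(\eta,\infty)}$ has total variation $2k_\omega(\eta)$. Splitting (10) at $\eta$, we get
$$\|\bar v(\cdot+h)-\bar v\|_\infty\le\tfrac12\|\bar v(\cdot+h)-\bar v\|_\infty+2c_2^mk_\omega(\eta)|h|.$$
So $\bar v$ and $g:=\bar v^m$ are Lipschitz.

*Step 4: an energy.* Put $\omega_n=\omega+n$ and $y_n(r)=\int_0^\infty e^{-\omega_ns}g(r-s)\,ds$. Then
$$y_n'=g-\omega_ny_n,\qquad|y_n|+|y_n'|\le C/\omega_n,\qquad\bar v=\sum_ne_ny_n,\qquad\sum_n\frac{e_n}{\omega_n}=v_*^{1-m}.$$
These bounds allow termwise differentiation of $\bar v$ and of the bounded function
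$$\mathcal E=\frac12\sum_ne_n\omega_ny_n^2-\frac{\bar v^{m+1}}{m+1}.$$
We obtain
$$\mathcal E'=\sum_ne_n(\omega_ny_n-g)y_n'=-\sum_ne_n(y_n')^2.$$
Each $y_n'$ is therefore square-integrable on $\mathbb R$. It is also Lipschitz, so it vanishes at $\pm\infty$. By dominated convergence,
$$\bar v-v_*^{1-m}\bar v^m=-\sum_n\frac{e_n}{\omega_n}y_n'\longrightarrow0\qquad\text{at }\pm\infty.$$
As $\bar v\ge c_1$, this implies $\bar v\to v_*$ and $y_n\to v_*^m/\omega_n$ at both ends of the line. The monotone function $\mathcal E$ then has equal limits at $\pm\infty$, so it is constant. Hence every $y_n$ is constant, and $\bar v\equiv v_*$. ∎

**Remark 2.** This is the rate derived formally in [17]. Estimates for blow-up solutions of Volterra equations are given in [16]. The scheme of similarity variables, energy and rigidity is that of Giga and Kohn [10]. For $\alpha=1/2$, equation (6) corresponds to the heat equation with a nonlinear boundary flux, whose blow-up rate is classical [6]. Energies for Volterra equations with monotone kernels are also classical; see Londen [15]. They apply here because the kernel (8) is a positive sum of exponentials.

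### 3.1. Dependence on the coefficients

We now take $P(z)=p+qz+z^2$. This polynomial is positive on $\mathbb R_+$ exactly on the open set
$$\mathcal O=\{(p,q):p>0,\ q>-2\sqrt p\}.$$
By Theorem 3 and Lemma 1(2), $T^*(p,q)<\infty$ if and only if $(p,q)\in\mathcal O$. We shall use the following scaling property: for $\varrho>0$,
$$t\mapsto\varrho^\alpha\phi(\varrho t)\quad\text{solves (6) with coefficients }(\varrho^{2\alpha}p,\varrho^\alpha q). \tag{11}$$

Let $\Phi(s)=c_\alpha(1-s)^{-\alpha}$ for $s<1$. For $\beta>0$ define the Banach space
$$Y_\beta=\big\{w\in C[0,1):\ (1-s)^\beta w(s)\to0\text{ as }s\uparrow1\big\},\qquad\|w\|_\beta=\sup_s(1-s)^\beta|w(s)|.$$
By (9), convolution with $K$ is bounded from $Y_{\alpha+\beta}$ to $Y_\beta$. The next lemma describes the linearization at the profile $\Phi$. It is proved in Appendix B.

**Lemma 4.** *Let $0<\beta\le\alpha$, and let $U\in C[0,1)$ satisfy $U(s)/\Phi(s)\to2$ as $s\uparrow1$. Then $\mathcal A_Uw=w-K*(Uw)$ defines a bounded injective operator on $Y_\beta$. Its range is closed and has codimension one.*

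**Theorem 5.** *The function $T^*$ is real-analytic on $\mathcal O$. For every $\beta\in(0,\alpha]$,*
$$\phi(t)=c_\alpha(T^*-t)^{-\alpha}+(T^*)^{-\alpha}\,w_{p,q}(t/T^*),\qquad0\le t<T^*, \tag{12}$$
*where $(p,q)\mapsto w_{p,q}$ is real-analytic from $\mathcal O$ to $Y_\beta$.*

*Proof.* Fix $(p,q)\in\mathcal O$. The function $\tilde\phi(s)=(T^*)^\alpha\phi(T^*s)$ solves (6) on $[0,1)$ with coefficients $\tilde p=(T^*)^{2\alpha}p$ and $\tilde q=(T^*)^\alpha q$. By Theorem 3 with $m=2$, the difference $w=\tilde\phi-\Phi$ belongs to $Y_\alpha$.

The beta integral gives $\Phi(s)=\int_{-\infty}^sK(s-s')\Phi(s')^2\,ds'$. Hence
$$\Phi_0(s):=\Phi(s)-(K*\Phi^2)(s)=\int_{-\infty}^0K(s-s')\Phi(s')^2\,ds'$$
is bounded and continuous on $[0,1)$. The equation for $\tilde\phi$ becomes
$$\mathcal A_Uw=h,\qquad U=\tilde q+2\Phi+w,\qquad h=K*(\tilde p+\tilde q\Phi)-\Phi_0\in Y_\beta.$$

*The remainder belongs to $Y_\beta$.* By Lemma 4, $\mathcal A_UY_\alpha$ is the kernel of a nonzero continuous functional $\chi$ on $Y_\alpha$. In particular $\chi(h)=0$. Since $Y_\beta$ is dense in $Y_\alpha$, the space $Y_\beta\cap\ker\chi$ has codimension one in $Y_\beta$. It contains $\mathcal A_UY_\beta$, which also has codimension one, so the two spaces coincide. Thus $h\in\mathcal A_UY_\beta$, and injectivity gives $w\in Y_\beta$.

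*Analyticity.* Consider
$$\mathcal F(w,\tau,p,q)=w+\Phi_0-K*\big(\tau^{2\alpha}p+\tau^\alpha q(\Phi+w)+2\Phi w+w^2\big).$$
This map is analytic from $Y_\beta\times(0,\infty)\times\mathcal O$ to $Y_\beta$. It vanishes at the point $(w,T^*,p,q)$ under consideration, where
$$\partial_w\mathcal F=\mathcal A_{\tilde q+2\tilde\phi},\qquad\partial_\tau\mathcal F=-\frac{\alpha}{T^*}\,K*(2\tilde p+\tilde q\tilde\phi).$$

We claim that $\partial_\tau\mathcal F$ is not in the range of $\partial_w\mathcal F$. Let $z\in C[0,1)$ be the unique solution of the linear Volterra equation
$$z=K*\big((\tilde q+2\tilde\phi)z+2\tilde p+\tilde q\tilde\phi\big).$$
We must show that $z\notin Y_\beta$. By (11) and Lemma 1(4), the function $\varrho^\alpha\tilde\phi(\varrho s)$ is differentiable in $\varrho$, and its derivative at $\varrho=1$ is $\alpha z(s)$. Equivalently,
$$\big(s^\alpha\tilde\phi(s)\big)'=\alpha s^{\alpha-1}z(s),\qquad0<s<1.$$
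If $z$ belonged to $Y_\beta$, the right side would be integrable, because $\beta<1$. Then $\tilde\phi$ would be bounded near $1$, which is false. This proves the claim.

By the claim and Lemma 4, the derivative of $\mathcal F$ in $(w,\tau)$ is an isomorphism from $Y_\beta\times\mathbb R$ onto $Y_\beta$. The analytic implicit function theorem provides analytic solutions $(w,\tau)$ of $\mathcal F=0$ for nearby $(p,q)$. For each of them, $\tau^{-\alpha}(\Phi+w)(\cdot/\tau)$ solves (6) on $[0,\tau)$ and blows up at $\tau$. By uniqueness, $\tau=T^*(p,q)$ and (12) holds. ∎

## 4. An expression for the cumulant generating function near the critical moments

We return to Condition 1. For real $u$, let $\psi(\cdot,u)$ be the noncontinuable continuous solution of (3), and let $T^*(u)$ be its existence time. The function $\frac12\nu^2\psi$ solves the equation of Section 3.1 with
$$p=\tfrac14\nu^2(u^2-u),\qquad q=\rho\nu u-\lambda.$$
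By Lemma 1, the set $\{u:T^*(u)>T\}$ is open and contains $[0,1]$. Let $(u_-,u_+)$ be its connected component containing $[0,1]$.

**Lemma 6.**

1. *The numbers $u_\pm$ are finite. The function $T^*$ is analytic near them, with $T^*(u_\pm)=T$ and $\kappa_\pm:=\mp(T^*)'(u_\pm)>0$.*
2. *For $u\in(u_-,u_+)$ we have $\Lambda(u):=\log\mathbb E[e^{uX_T}]=\mathcal I(\psi(\cdot,u))$.*
3. *The law of $X_T$ is infinitely divisible.*

*Proof.* (1) By (11), $T^*(p,q)=p^{-1/(2\alpha)}T^*(1,q/\sqrt p)$. As $u\to\pm\infty$, we have $p\to\infty$ and $(1,q/\sqrt p)\to(1,\pm2\rho)\in\mathcal O$. Hence $T^*(u)\to0$, and $u_\pm$ are finite.

At these points $T^*\le T$, so the coefficients belong to $\mathcal O$. Theorem 5 gives analyticity, and continuity gives $T^*(u_\pm)=T$.

Now let $u=u_\pm$, and let $Q(u,z)=\frac12u^2+\rho\nu uz+\frac12\nu^2z^2$. This quadratic form is positive definite and $u\ne0$. So there is $c>0$ with $Q(u,z)\ge cF(u,z)$ for all real $z$. For $\epsilon>0$ it follows that
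$$\frac{F\big((1+\epsilon)u,(1+\epsilon)z\big)}{1+\epsilon}=F(u,z)+\epsilon Q(u,z)\ge(1+c\epsilon)F(u,z).$$
Equation (6) with the nonlinearity on the left has existence time $T^*((1+\epsilon)u)$. With the nonlinearity on the right, it has existence time $(1+c\epsilon)^{-1/\alpha}T^*(u)$. Lemma 1(3) compares the two. Letting $\epsilon\downarrow0$, we get $u\,(T^*)'(u)\le-cT/\alpha<0$.

(2) Proposition 2 with $y=0$ and $\bar\psi=\psi(\cdot,u)$ shows that $\Lambda$ is finite on $(u_-,u_+)$. It is therefore analytic there. So is $u\mapsto\mathcal I(\psi(\cdot,u))$, by Lemma 1(4). The two functions agree on $[0,1]$ by (5), hence on $(u_-,u_+)$.

(3) The functional $\mathcal I$ is linear in $(V_0,\theta)$, while $\psi$ does not depend on these parameters. By (2), the law of $X_T$ is the $n$-th convolution power of the law with parameters $(V_0/n,\theta/n)$. ∎

Put $R_\pm(t)=\frac12\nu^2\psi(t,u_\pm)-c_\alpha(T-t)^{-\alpha}$ for $t<T$, and define
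$$\begin{aligned}
a_\pm&=\frac{2V_0c_\alpha^2}{\nu^2\gamma\,\kappa_\pm^{\gamma}},\\
b_\pm&=\big(\theta*\psi(\cdot,u_\pm)\big)(T)+\frac{2V_0}{\nu^2}\Big[(L*R_\pm)(T)-\frac{c_\alpha T^{-\gamma}}{\gamma\,\Gamma(1-\alpha)}\Big].
\end{aligned}\tag{13}$$
The integrals in $b_\pm$ converge, by Theorem 5 with $\beta<1-\alpha$.

**Theorem 7.** *As $\delta\downarrow0$,*
$$\Lambda(u_\pm\mp\delta)=a_\pm\delta^{-\gamma}+b_\pm+o(1). \tag{14}$$
*In particular, $\mathbb E[e^{uX_T}]<\infty$ if and only if $u\in(u_-,u_+)$.*

*Proof.* Let $u=u_\pm\mp\delta$ and $\varepsilon=T^*(u)-T$. By Lemma 6, $\varepsilon=\kappa_\pm\delta+O(\delta^2)$. Fix $\beta\in(0,1-\alpha)$. By Theorem 5,
$$\tfrac12\nu^2\psi(t,u)=c_\alpha(T+\varepsilon-t)^{-\alpha}+R_u(t),\qquad|R_u(t)|\le C(T-t)^{-\beta},\qquad t<T,$$
and $R_u\to R_\pm$ pointwise as $\delta\downarrow0$. Since $\alpha+\beta<1$, dominated convergence applies to $(L*R_u)(T)$ and to $(\theta*\psi(\cdot,u))(T)$.

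The remaining contribution to $\mathcal I(\psi(\cdot,u))$ is $2V_0c_\alpha/\nu^2$ times
$$\frac1{\Gamma(1-\alpha)}\int_0^T\frac{ds}{s^\alpha(s+\varepsilon)^\alpha}=\frac{\Gamma(\gamma)}{\Gamma(\alpha)}\,\varepsilon^{-\gamma}-\frac{T^{-\gamma}}{\gamma\,\Gamma(1-\alpha)}+o(1).$$
Here we integrated over $(0,\infty)$ and subtracted the integral over $(T,\infty)$. Finally, $\Gamma(\gamma)/\Gamma(\alpha)=c_\alpha/\gamma$, and $\varepsilon^{-\gamma}=(\kappa_\pm\delta)^{-\gamma}+O(\delta^{1-\gamma})$ with $\gamma<1$. This proves (14).

The last assertion follows because $\Lambda$ is convex and tends to infinity at $u_\pm$. ∎

## 5. The tails of the density and the wings of the smile

Let $\Pi$ and $\varsigma^2$ be the Lévy measure and the Gaussian coefficient of $X_T$. By [18, Theorem 25.17], the Lévy–Khintchine formula extends $\Lambda$ holomorphically to the strip $u_-<\Re z<u_+$, where $\mathbb E[e^{zX_T}]=e^{\Lambda(z)}$. It also gives
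$$D(u,y):=\Lambda(u)-\Re\Lambda(u+iy)=\tfrac12\varsigma^2y^2+\int_{\mathbb R}(1-\cos\xi y)\,e^{u\xi}\,\Pi(d\xi)\ge0. \tag{15}$$

We first treat large frequencies. Take the constant function $G=-\epsilon|y|$ in Proposition 2, so that $\bar\psi(t)=-\epsilon|y|t^\alpha/\Gamma(1+\alpha)$. On $[0,T]$ we have $F(u,\bar\psi)\le C(1+\epsilon|y|+\epsilon^2y^2)$, uniformly in $u\in(u_-,u_+)$. Choose $\epsilon$ with $C\epsilon^2\le\bar\rho^2/4$. Then (7) holds for $|y|$ larger than some $y_1$, and
$$\Re\Lambda(u+iy)\le-\epsilon V_0T|y|,\qquad u\in(u_-,u_+),\quad|y|\ge y_1. \tag{16}$$
Consequently $X_T$ has a continuous density $f_T$. For every $u\in(u_-,u_+)$, it is given by
$$f_T(x)=\frac{e^{\Lambda(u)-ux}}{2\pi}\int_{\mathbb R}e^{\Lambda(u+iy)-\Lambda(u)-ixy}\,dy. \tag{17}$$

**Lemma 8.** *Let $u=u_+-\delta$, with $\delta>0$ small.*

1. *As $\delta\downarrow0$, $\Lambda_\delta(z):=\delta^\gamma\Lambda(u_+-\delta z)$ converges to $a_+z^{-\gamma}$ locally uniformly on $\{\Re z>0\}$.*
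2. *For $|y|\le\delta$ we have $D(u,y)\ge c\,\delta^{-\gamma-2}y^2$.*
3. *We have $\int_{|y|>\delta}e^{-D(u,y)}\,dy\le\exp(-c\,\delta^{-\gamma/4})$.*

*The same statements hold at $u_-$, with $u=u_-+\delta$, $\Lambda_\delta(z)=\delta^\gamma\Lambda(u_-+\delta z)$ and $a_-$ in place of $a_+$.*

*Proof.* (1) Theorem 7 gives locally uniform convergence on $(0,\infty)$. By (15), $\Re\Lambda_\delta(z)\le\Lambda_\delta(\Re z)$. The Borel–Carathéodory inequality, on discs centered on the positive axis, shows that the family $(\Lambda_\delta)$ is locally bounded. Vitali's theorem concludes.

(2) By (1), the even functions $\eta\mapsto\delta^\gamma D(u,\delta\eta)$ converge in $C^2[-1,1]$ to
$$a_+\big(1-\Re(1-i\eta)^{-\gamma}\big)\ge a_+\big(1-(1+\eta^2)^{-\gamma/2}\big)\ge c\eta^2.$$
All these functions vanish to second order at $0$. The error in the convergence is therefore $o(1)\eta^2$, and the claim follows.

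(3) We consider three ranges of frequencies.

*The range $\delta<|y|\le\delta^{1/4}$.* In (15), the integral over $\xi>0$ increases with $u$. The integral over $\xi<0$ is at most $Cy^2$ for $u\ge u_+/2$. Comparing $u$ with $u_+-|y|$, and using (2) at the latter point, we get
$$D(u,y)\ge D(u_+-|y|,y)-Cy^2\ge c|y|^{-\gamma}-Cy^2\ge c\,\delta^{-\gamma/4}-C.$$

*The range $\delta^{1/4}<|y|\le y_1$.* Put $\bar u=u_++1$ and $s=\bar\rho^2\delta^{1/2}/(2F(\bar u,0))$. Define $u'$ by $u=(1-s)u'+s\bar u$. Then $u_+-u'\asymp\delta^{1/2}$. Take
$$\bar\psi=(1-s)\psi(\cdot,u'),\qquad G=(1-s)F\big(u',\psi(\cdot,u')\big).$$
Since $F$ is jointly convex on $\mathbb R^2$,
$$F(u,\bar\psi)\le G+sF(\bar u,0)\le G+\tfrac12\bar\rho^2y^2.$$
Proposition 2 and Theorem 7 yield $\Re\Lambda(u+iy)\le(1-s)\Lambda(u')\le C\delta^{-\gamma/2}$. Thus $D(u,y)\ge c\,\delta^{-\gamma}$.

*The range $|y|>y_1$.* By (16) and Theorem 7, $D(u,y)\ge c\,\delta^{-\gamma}+c|y|$.

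Integrating the three bounds proves (3). At $u_-$ one exchanges the roles of the two half-lines in (15) and takes $\bar u=u_--1$. Nothing else changes. ∎

We can now prove the main result.

**Theorem 9.** *Assume Condition 1. With $\kappa_\pm$ as in Lemma 6 and $b_\pm$ as in (13), set*
$$d_\pm=\Big(\frac{2V_0\,\Gamma(2\alpha)^2}{\nu^2\,\Gamma(\alpha)^2\,\kappa_\pm^{2\alpha-1}}\Big)^{\frac1{2\alpha}},\qquad A_\pm=e^{b_\pm}\sqrt{\frac{d_\pm}{4\pi\alpha}},\qquad B_\pm=\frac{2\alpha\,d_\pm}{2\alpha-1}.$$
*Then, as $x\to\infty$,*
$$f_T(\pm x)\sim A_\pm\,x^{-\frac12-\frac1{4\alpha}}\exp\Big(-|u_\pm|x+B_\pm x^{1-\frac1{2\alpha}}\Big).$$

*Proof.* We treat the right tail. The left tail is obtained by applying the same argument to $-X_T$.

Lemma 8(1) and Cauchy's formula give, for $u=u_+-\delta$,
$$\Lambda'(u)\sim\gamma a_+\delta^{-\gamma-1},\qquad\Lambda''(u)\sim\gamma(\gamma+1)a_+\delta^{-\gamma-2},\qquad\sup_{|y|\le\delta}|\Lambda'''(u+iy)|=O(\delta^{-\gamma-3}).$$
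For large $x$, choose $u=u_+-\delta$ with $\Lambda'(u)=x$, and put $\Sigma^2=\Lambda''(u)$. Since $\gamma+1=2\alpha$ and $d_+^{2\alpha}=\gamma a_+$, we have
$$\delta\sim d_+x^{-\frac1{2\alpha}},\qquad\Sigma^2\sim\frac{2\alpha}{d_+}\,x^{1+\frac1{2\alpha}}.$$

In (17), substitute $y=\eta/\Sigma$ on the interval $|y|\le\delta$. Note that $\delta\Sigma\to\infty$. For fixed $\eta$, the exponent equals $-\eta^2/2+O(\delta^{\gamma/2})$. By Lemma 8(2), the integrand is dominated by $e^{-c\eta^2}$. By Lemma 8(3), the integral over $|y|>\delta$ is $o(1/\Sigma)$. Therefore
$$f_T(x)\sim\frac{e^{\Lambda(u)-ux}}{\sqrt{2\pi}\,\Sigma}. \tag{18}$$

It remains to evaluate the exponent. The number $\delta$ minimizes $\delta'\mapsto\Lambda(u_+-\delta')+\delta'x$. The function $\delta'\mapsto a_+(\delta')^{-\gamma}+b_++\delta'x$ is minimized at $d_+x^{-1/(2\alpha)}$, where its value is $b_++B_+x^{1-1/(2\alpha)}$.

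Both minimizers tend to zero, and by (14) the two functions differ by $o(1)$ at each of them. The two minima therefore differ by $o(1)$, that is,
$$\Lambda(u)-ux=-u_+x+B_+x^{1-\frac1{2\alpha}}+b_++o(1).$$
Substitution in (18) completes the proof. ∎

**Remark 3.** The passage through (18) is the usual saddle point method; compare [7] and the Tauberian theorem of Feigin and Yashchin [5]. Setting $\alpha=1$ in (4) recovers the term $\sqrt x$ and the power $-3/4$ in (1), but not the factor $x^{\theta/\nu^2}$. The reason is that the singularity $(T-t)^{-\alpha}$ of $\psi$ is integrable for $\alpha<1$. In the rough model, $\theta$ affects only the constant $A_\pm$.

Since $\Lambda(1)=0$, the price $e^{X_T}$ has mean one. Let $\sigma(x)$ be the Black–Scholes implied volatility at maturity $T$ and log-strike $x$. Put
$$h_+=u_+-1,\qquad h_-=-u_-,\qquad\mu_\pm=\frac1{\sqrt{2h_\pm}}-\frac1{\sqrt{2h_\pm+2}},\qquad C_\pm=\log\frac{\mu_\pm h_\pm(h_\pm+1)}{\sqrt{2\pi}\,A_\pm}.$$

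**Corollary 10.** *As $x\to\infty$,*
$$\sigma(\pm x)\sqrt T=\big(\sqrt{2h_\pm+2}-\sqrt{2h_\pm}\big)\sqrt x+\mu_\pm B_\pm\,x^{-\frac{1-\alpha}{2\alpha}}-\frac{\mu_\pm}{\sqrt x}\Big(\frac{\log x}{4\alpha}+C_\pm\Big)+o\big(x^{-1/2}\big).$$

*Proof.* Let $\mathrm{BS}(x,s)$ be the Black–Scholes call price with unit spot, log-strike $x$ and total volatility $s$. By the definition of $\sigma$ and put–call symmetry,
$$\mathrm{BS}\big(x,\sigma(x)\sqrt T\big)=e^x\int_0^\infty(e^y-1)f_T(x+y)\,dy,$$
$$\mathrm{BS}\big(x,\sigma(-x)\sqrt T\big)=\int_0^\infty(1-e^{-y})f_T(-x-y)\,dy.$$
By Theorem 9, the ratio $f_T(\pm(x+y))/f_T(\pm x)$ tends to $e^{-|u_\pm|y}$. For any $\epsilon>0$ and large $x$, it is at most $2e^{-(|u_\pm|-\epsilon)y}$ for all $y\ge0$. Dominated convergence gives
$$\mathrm{BS}\big(x,\sigma(\pm x)\sqrt T\big)\sim\frac{\mu_\pm}{\sqrt{2\pi x}}\,e^{-\ell_\pm(x)},\qquad\ell_\pm(x)=h_\pm x-B_\pm x^{1-\frac1{2\alpha}}+\frac{\log x}{4\alpha}+C_\pm.$$

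For $\ell>0$ put $s(\ell)=\sqrt{2\ell+2x}-\sqrt{2\ell}$, and let $N$ be the standard normal distribution function. If $\ell\sim h_\pm x$, Mills' ratio gives
$$\mathrm{BS}(x,s(\ell))=N(-\sqrt{2\ell})-e^xN(-\sqrt{2\ell+2x})\sim\frac{\mu_\pm}{\sqrt{2\pi x}}\,e^{-\ell}.$$
As $\mathrm{BS}$ increases in $s$, it follows that $\sigma(\pm x)\sqrt T=s(\ell_\pm(x)+o(1))$.

Finally, expand $s$ at $\ell=h_\pm x$, where its derivative is $-\mu_\pm/\sqrt x$. The quadratic remainder is $O(x^{1/2-1/\alpha})$, which is $o(x^{-1/2})$ because $\alpha<1$. ∎

**Remark 4.** The inversion of the Black–Scholes formula is standard; see [8]. The first term shows that the upper limit in Lee's formula is a limit. The second term is a constant in the classical model [7]. Here it decays like $x^{-(1-2H)/(2+4H)}$, so that either wing of a single smile determines $H$.

## Appendix A. Elementary properties of the Abel equation

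We prove Lemma 1. It suffices to work on a compact interval on which the solutions concerned exist. Compose each nonlinearity with the projection onto a large interval $[-M,M]$ that contains $z_0$ and the values of these solutions. We may then assume that the nonlinearities are globally Lipschitz, with a constant $\mu>0$.

Let $K_\mu$ solve $K_\mu+\mu K*K_\mu=K$. Since $K$ is completely monotone, $K_\mu\ge0$ and $\mu\int_0^\infty K_\mu\le1$; see [11, Chapter 5, Theorem 3.1]. Equation (6) is equivalent to
$$\phi=K_\mu*\big(P(\phi)+\mu\phi\big).$$
The Picard iterates of this equation, started from $0$, converge uniformly to $\phi$. The map $z\mapsto P(z)+\mu z$ is nondecreasing, and induction gives the following facts.

- If $P(0)\ge0$, the iterates are nonnegative and nondecreasing in time. This proves (1).
- Under the hypothesis of (2), the iterates stay between $0$ and $z_0$, unless $P(0)=0$, in which case they vanish. So $\phi$ is bounded and $T^*=\infty$.
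- Under the hypothesis of (3), the iterates are nonnegative and ordered. Hence $0\le\phi_1\le\phi_2$ on the common interval of existence, and $T_2^*\le T_1^*$.

For (4), the map $\phi\mapsto\phi-K*P(\phi)$ on $C[0,t_0]$ is polynomial in $\phi$ and in the coefficients. Its derivative $z\mapsto z-K*(P'(\phi)z)$ is invertible by the Neumann series. The analytic implicit function theorem and uniqueness give the result. ∎

## Appendix B. The linearized operator

We prove Lemma 4. Injectivity is uniqueness for linear Volterra equations on each interval $[0,s_0]$ with $s_0<1$. It therefore suffices to show that $\mathcal A_U$ is a Fredholm operator of index $-1$.

Set $1-s=e^{-r}$ and $z(r)=(1-s)^\beta w(s)$. This identifies $Y_\beta$ with the space $C_0$ of continuous functions on $\mathbb R_+$ that vanish at infinity. By (9), $\mathcal A_U$ becomes
$$z\mapsto z-2c_\alpha k_\beta*z-k_\beta*(\epsilon z),\qquad\epsilon(r)=(1-s)^\alpha U(s)-2c_\alpha,\qquad\epsilon\in C_0.$$
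The last term defines a compact operator. Indeed, the image of the unit ball is equicontinuous because $k_\beta\in L^1$, and it is dominated by $k_\beta*|\epsilon|\in C_0$. Compact perturbations preserve the index, so we may take $\epsilon=0$.

The remaining operator has symbol $S=1-2c_\alpha\hat k_\beta$. Put $\zeta_0=\alpha+1-\beta>0$. Then
$$\hat k_\beta(\zeta_0)=\frac{\Gamma(\alpha+1)}{\Gamma(2\alpha+1)}=\frac1{2c_\alpha},$$
so $S(\zeta_0)=0$. By (8),
$$S(\zeta)=(\zeta-\zeta_0)\,\hat\jmath(\zeta),\qquad j(r)=2c_\alpha\sum_n\frac{e_n}{\beta+n+\zeta_0}\,e^{-(\beta+n)r}.$$
Here $j\in L^1(\mathbb R_+)$, and $\Re\hat\jmath(\zeta)>0$ for $\Re\zeta\ge0$. We can thus factor
$$S(\zeta)=\frac{\zeta-\zeta_0}{\zeta+\zeta_0}\,S_1(\zeta),\qquad S_1(\zeta)=(\zeta+\zeta_0)\hat\jmath(\zeta)=1-2c_\alpha\hat k_\beta(\zeta)+2\zeta_0\hat\jmath(\zeta).$$

The function $S_1-1$ is the transform of an integrable kernel, and $S_1$ has no zero in the closed right half-plane. By the Paley–Wiener theorem [11, Chapter 2, Theorem 4.1], the operator with symbol $S_1$ is invertible on $C_0$.

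The first factor corresponds to the injective operator $z\mapsto z-2\zeta_0e^{-\zeta_0\cdot}*z$. Its range is the closed hyperplane $\{h\in C_0:\hat h(\zeta_0)=0\}$. Indeed, the condition $\hat h(\zeta_0)=0$ is necessary by taking Laplace transforms. When it holds, a preimage is
$$z(r)=h(r)-2\zeta_0\int_r^\infty e^{\zeta_0(r-r')}h(r')\,dr'.$$
The product of the two operators is therefore Fredholm of index $-1$. ∎
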